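\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Axisymmetric Euler-$\alpha$ Equations and Vortex Rings]
{Axisymmetric Euler-$\alpha$ Equations without Swirl: A Short Proof of
Existence and Uniqueness by Vortex Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiu, Niu, Titi and Xin proved that the axisymmetric Euler-$\alpha$
equations without swirl have a global weak solution if
$\curl v_0/r$ is a compactly supported finite Radon measure, and a
unique one if it lies in $L^p_c(\R^3)$, $p>\frac32$. Both theorems are
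derived here from one elementary estimate: the velocity induced by a
vortex ring is bounded and log-Lipschitz, uniformly over all rings.
This reduces the problem to a single globally solvable ordinary
differential equation, and no compactness argument is needed. The
proof covers every $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>0$ and put $A=1-\alpha^2\Delta$. The Euler-$\alpha$ model
of Holm, Marsden and Ratiu \cite{HMR} for a velocity $u$ and a pressure
$P$ in $\R^3$ reads
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_t v+u\cdot\nabla v+\sum_j v_j\nabla u_j+\nabla P=0,\\
&v=Au,\qquad \dv u=0,\\
&u(0,x)=u_0(x).
\end{aligned}
\right.
\end{equation}
In terms of the unfiltered vorticity $q=\curl v$, it takes the form
\begin{equation}\label{vort}
\left\{
\begin{aligned}
&\partial_t q+u\cdot\nabla q=q\cdot\nabla u,\\
&u=K_\alpha*q,\\
&q(0,x)=q_0(x),
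\end{aligned}
\right.
\end{equation}
where $K_\alpha$ is the regularized Biot--Savart kernel written out in
\eqref{BS}.

In the plane, the corresponding kernel is bounded and log-Lipschitz.
Oliver and Shkoller \cite{OS} combined this with the particle
trajectory method (see \cite{MP}) to obtain a unique global solution
for every finite measure $q_0$. Gotoda \cite{G} treated more general
filters, and Inversi and Stefani \cite{IS} studied nonlocal continuity
equations for nonnegative measures under an Osgood condition on a
convolution kernel. In $\R^3$, however, $K_\alpha$ is discontinuous at
the origin, and these arguments do not apply directly.

For axisymmetric flows without swirl, global classical solutions are
due to Busuioc and Ratiu \cite{BR}. Jiu, Niu, Titi and Xin \cite{JNTX}
then proved two theorems for rough data, by two different methods. For
$\curl v_0/r\in L^p_c$, $p>\frac32$, they obtained a unique global
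solution by iterating flow maps. This requires a growth bound for the
trajectories, separate estimates in space, in time and between
iterates, and a continuation over short time intervals. For
$\curl v_0/r$ a compactly supported measure, they obtained a weak
solution as a limit of the classical solutions of \cite{BR}, using
bounds on the pressure and on $\partial_t u$ and the Aubin--Lions
lemma.

Our aim is to replace both arguments by one construction. An
axisymmetric vorticity without swirl is a superposition of circular
vortex rings, so we integrate $K_\alpha$ along a ring \emph{before}
estimating it. The factor $r$ that relates the vorticity to the
transported scalar then becomes arc length, and costs nothing. The
resulting kernel is bounded and log-Lipschitz on all of
$\R^3\times\R^3$ (Lemma \ref{ring}). Hence the flow map solves an
ordinary differential equation whose constants depend only on $\alpha$
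and the total variation of the data, and Osgood's classical argument
\cite{O} solves it on any time interval. The two theorems follow by
checking properties of this one solution. No result of \cite{BR} or
\cite{JNTX} is used.

Once Lemma \ref{ring} is known, the construction follows the planar
pattern of \cite{MP}, \cite{OS}. The lemma has a precedent for
$\alpha=0$. Gallay and \v Sver\'ak \cite{GS}, using elliptic integral
formulas as in \cite{FS}, showed that the axisymmetric Biot--Savart
kernel obeys the same pointwise bound as the planar one. They also noted
a Morrey space bound for axisymmetric vorticities, which is a close
relative of our inequality \eqref{circle}. Euler-$\alpha$ vortex rings
were studied numerically by Holm, Nitsche and Putkaradze \cite{HNP}.

Section 2 contains the definitions and the two theorems, and Section 3
their proofs.

\section{Main results}

Let $R_\theta$ be the rotation by the angle $\theta$ about the
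$x_3$-axis, and let
\[
r=r(x)=(x_1^2+x_2^2)^{1/2},\qquad h(x)=(-x_2,x_1,0)=re_\theta ,
\]
so that $\partial_\theta R_\theta x=h(R_\theta x)$. A scalar function or
measure is axisymmetric if it is invariant under all $R_\theta$. A
vector field $u$ is axisymmetric without swirl if $u(Qx)=Qu(x)$ for
every orthogonal map $Q$ that fixes the axis pointwise. The unfiltered
vorticity of such a field has the form
\[
q=q^\theta e_\theta=h\,\xi,\qquad \xi=q^\theta/r\ \text{ axisymmetric},
\]
and the first equation of \eqref{vort} reduces to
$\partial_t\xi+u\cdot\nabla\xi=0$.

We write $M_c$ for the finite signed Radon measures on $\R^3$ with
compact support, and $L^p_c$ for the compactly supported $L^p$
functions. As in \cite{JNTX}, $\curl v_0/r$ stands for the axisymmetric
scalar $\xi_0$ with $q_0=h\xi_0$, and the initial velocity is the one
recovered from this vorticity, $u_0=K_\alpha*q_0$. The set of
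homeomorphisms of $\R^3$ preserving Lebesgue measure is denoted by
$\mathcal G$. We use the two notions of solution from \cite{JNTX}.

\begin{defn}[$L^p$ data]\label{def1}
Let $u\in C([0,T];\mathrm{Lip}(\R^3))$ be axisymmetric without swirl,
with $q(t)=\curl Au(t)\in L^p(\R^3)$. We call $(u,q)$ a weak solution of
\eqref{vort} if $u=K_\alpha*q$, $u(0)=u_0$, there is a unique
$y\in C([0,T];\mathcal G)$ with
\begin{equation}\label{flow}
y(t,x)=x+\int_0^t u(s,y(s,x))\,ds,
\end{equation}
and $\xi=q^\theta/r$ is a locally integrable solution of
\begin{equation}\label{transport}
\int_0^T\!\!\int_{\R^3}(\partial_t\phi+u\cdot\nabla\phi)\,\xi\,dx\,dt=0
\qquad\text{for all }\phi\in C_0^\infty((0,T)\times\R^3).
\end{equation}
\end{defn}

Here \eqref{transport} is the meaning given to the vorticity equation in
\cite[Remark 2.1]{JNTX}.

\begin{defn}[Measure data]\label{def2}
A divergence free field $u\in L^\infty([0,T]\times\R^3)$ is a weak
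solution of \eqref{euler} if
\begin{enumerate}
\item $\nabla u\in L^2(0,T;L^2_{loc})$ and $D^2u\in L^1(0,T;L^1_{loc})$;
\item for all divergence free $\varphi\in C_0^\infty([0,T)\times\R^3)$,
\begin{multline}\label{weak}
\int_0^T\!\!\int_{\R^3}\big[u\cdot A\partial_t\varphi
+(u\cdot\nabla)\varphi\cdot Au
+\alpha^2(\nabla\varphi:D^2)u\cdot u\big]\,dx\,dt\\
=-\int_{\R^3}u_0\cdot A\varphi(0,x)\,dx,
\end{multline}
where $\nabla\varphi:D^2=\sum_{i,j}\partial_i\varphi_j\,\partial_j\partial_i$.
\end{enumerate}
\end{defn}

The following are Theorems 2.1 and 2.2 of \cite{JNTX}, except that the
first is stated there for $p>\frac32$.

\begin{thm}\label{thm1}
Let $u_0$ be divergence free and axisymmetric without swirl, with
$\curl v_0/r\in L^p_c$ for some $p>1$. On every interval $[0,T]$,
problem \eqref{vort} has exactly one solution in the sense of Definition
\ref{def1}.
\end{thm}

\begin{thm}\label{thm2}
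Let $u_0$ be divergence free and axisymmetric without swirl, with
$\curl v_0/r\in M_c$. On every interval $[0,T]$, problem \eqref{euler}
has a solution $u\in L^\infty([0,T]\times\R^3)$ in the sense of
Definition \ref{def2}, which satisfies
\[
\nabla u\in L^\infty(0,T;L^a+L^\infty),\qquad
D^2u\in L^\infty(0,T;L^b+L^\infty)
\]
for all $1\le a<3$ and $1\le b<\frac32$.
\end{thm}

\section{Proof of the Main Results}

The fundamental solution of $-\Delta A$ is
$G(x)=(1-e^{-|x|/\alpha})/(4\pi|x|)$, and
\begin{equation}\label{BS}
K_\alpha*q\,(x)=\curl(G*q)(x)=\int\nabla G(x-z)\times dq(z),
\end{equation}
where we set $\nabla G(0)=0$. As a function of $|x|\in[0,\infty)$, $G$
is smooth, and at infinity it equals $1/(4\pi|x|)$ up to a term that
decays exponentially with its derivatives. Therefore
\begin{equation}\label{G}
|D^jG(x)|\le C\,|x|^{1-j}(1+|x|)^{-2},\qquad j=1,2,3.
\end{equation}
These pointwise derivatives are also the distributional ones, because
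the boundary terms on $|x|=\epsilon$ are $O(\epsilon)$. All constants
may depend on $\alpha$.

The velocity induced at $x$ by the vortex ring through $z$ is
\begin{equation}\label{k}
k(x,z)=\frac1{2\pi}\int_{-\pi}^{\pi}
\nabla G(x-R_\theta z)\times h(R_\theta z)\,d\theta .
\end{equation}
Averaging \eqref{BS} over rotations gives
\begin{equation}\label{super}
K_\alpha*(h\xi)(x)=\int k(x,z)\,d\xi(z)
\qquad\text{for axisymmetric }\xi\in M_c .
\end{equation}
The field $k(\cdot,z)$ is a curl, hence divergence free. It is also
axisymmetric without swirl. Indeed, an orthogonal map $Q$ fixing the
axis maps the ring onto itself, while $h(Qz)=(\det Q)\,Qh(z)$ and
$Qw\times Qw'=(\det Q)\,Q(w\times w')$.

Let $\ell(s)=s(1-\log s)$ for $0\le s\le1$ and $\ell(s)=1$ for $s\ge1$.
This function is nondecreasing and concave, and
$\int_0^1ds/\ell(s)=\infty$.

\begin{lem}\label{ring}
For all $x,z,x',z'\in\R^3$,
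\[
|k(x,z)|\le C,\qquad |k(x,z)-k(x',z')|\le C\,\ell(|x-x'|+|z-z'|).
\]
\end{lem}

\begin{proof}
For every nonincreasing function $g\ge0$ we have
\begin{equation}\label{circle}
\frac{r(z)}{2\pi}\int_{-\pi}^{\pi}g(|x-R_\theta z|)\,d\theta
\le\int_0^{r(z)}g(s)\,ds .
\end{equation}
To see this, rotate $z$ so that it is a point of its ring nearest to
$x$. Then
\[
2|x-R_\theta z|\ge|z-R_\theta z|=2r(z)|\sin(\theta/2)|\ge2r(z)|\theta|/\pi,
\]
and the substitution $s=r(z)|\theta|/\pi$ gives \eqref{circle}.

Since $|h|=r$, the choice $g(s)=(1+s)^{-2}$ shows that $|k|\le C$. For
the second bound we may therefore assume that
$\delta=|x-x'|+|z-z'|\in(0,1]$. Put $w=x-R_\theta z$ and
$w'=x'-R_\theta z'$, so that $|w-w'|\le\delta$. The two integrands in
\eqref{k} differ by at most
$r(z)|\nabla G(w)-\nabla G(w')|+C\delta$. By \eqref{G}, together with
the mean value inequality when $|w|>2\delta$,
\[
|\nabla G(w)-\nabla G(w')|\le Cg(|w|),\qquad
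g(s)=\begin{cases}1,&s\le2\delta,\\
\delta s^{-1}(1+s)^{-2},&s>2\delta.\end{cases}
\]
This $g$ is nonincreasing and $\int_0^\infty g\le3\ell(\delta)$, so
\eqref{circle} concludes the proof.
\end{proof}

Next we recall Osgood's theorem, with its standard proof.

\begin{lem}\label{osgood}
Let $E$ be a Banach space, $Y_0\in E$, and let $F:[0,T]\times E\to E$ be
bounded and continuous, with $\|F(t,Y)-F(t,Z)\|\le L\,\ell(\|Y-Z\|)$.
Then
\[
Y(t)=Y_0+\int_0^tF(s,Y(s))\,ds
\]
has exactly one solution in $C([0,T];E)$. Two continuous curves that
satisfy this equation up to an error of norm at most $\epsilon$ stay
within a distance $\eta(\epsilon)$ of each other, where $\eta$ depends
only on $LT$ and $\eta(\epsilon)\to0$ as $\epsilon\to0$.
\end{lem}

\begin{proof}
For two such curves $Y,Z$, the function
$D(t)=2\epsilon+L\int_0^t\ell(\|Y-Z\|)\,ds$ dominates $\|Y(t)-Z(t)\|$.
Hence $D'\le L\,\ell(D)$ and $\int_{2\epsilon}^{D(T)}ds/\ell(s)\le LT$.
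As $1/\ell$ is not integrable at $0$, this gives the last assertion, and
with it uniqueness. For existence, define $Y_n(t)=Y_0$ for $t\le0$ and
$Y_n(t)=Y_0+\int_0^tF(s,Y_n(s-\frac1n))\,ds$ for $t>0$. The error of
$Y_n$ is at most $LT\ell(\sup\|F\|/n)$. So $(Y_n)$ is uniformly Cauchy,
and its limit is a solution.
\end{proof}

\medskip\noindent\emph{Construction of the solution.}
Let $\xi_0\in M_c$ be axisymmetric, and consider
\begin{equation}\label{ODE}
y(t,x)=x+\int_0^t\!\!\int k\big(y(s,x),y(s,z)\big)\,d\xi_0(z)\,ds .
\end{equation}
This is an equation for $Y(t)=y(t,\cdot)-\mathrm{id}$ in the space
$E=C_B(\R^3;\R^3)$ of bounded continuous maps, with
$F(Y)(x)=\int k(x+Y(x),z+Y(z))\,d\xi_0(z)$. By Lemmas \ref{ring} and
\ref{osgood}, it has exactly one solution on $[0,T]$. Writing $\#$ for
the push-forward of measures, define
\begin{equation}\label{sol}
u(t,x)=\int k(x,y(t,z))\,d\xi_0(z),\qquad
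\xi(t)=y(t,\cdot)_\#\xi_0,\qquad q=h\xi .
\end{equation}
Then \eqref{ODE} is exactly \eqref{flow}. From now on constants may also
depend on the data and on $T$. By Lemma \ref{ring}, $u$ is bounded.
Hence $y$ is Lipschitz in $t$, all $\xi(t)$ are supported in one ball
$B$, and Lemma \ref{ring} gives
\begin{equation}\label{LL}
|u(t,x)-u(t',x')|\le C\,\ell(|t-t'|+|x-x'|).
\end{equation}
In particular, Lemma \ref{osgood} applies with $E=\R^3$ and $F=u$.

Like $k(\cdot,z)$, the field $u(t)$ is divergence free and axisymmetric
without swirl. Uniqueness of trajectories gives
$y(t,R_\theta x)=R_\theta y(t,x)$. Thus $\xi(t)$ is axisymmetric, and
$\dv q=h\cdot\nabla\xi=0$. By \eqref{super} and \eqref{BS},
\begin{equation}\label{uq}
u=K_\alpha*q,\qquad u(0)=u_0,\qquad \curl Au=-\Delta AG*q=q .
\end{equation}
Finally, differentiating $\int\phi(t,y(t,z))\,d\xi_0(z)$ for smooth
$\phi$ yields
\begin{equation}\label{chain}
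\frac d{dt}\int\phi\,d\xi(t)
=\int(\partial_t\phi+u\cdot\nabla\phi)\,d\xi(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{osgood}, trajectories of $u$ are unique and depend
continuously on their starting points, forward and backward in time. So
$y(t,\cdot)$ is a homeomorphism. The spatial mollifications $u^\epsilon$
of $u$ have volume preserving flows. These flows solve \eqref{flow} up
to the error $T\|u^\epsilon-u\|_{L^\infty}$, so by the same lemma they
converge to $y$ uniformly. Hence $y\in C([0,T];\mathcal G)$. It follows
that $\xi(t)=\xi_0\circ y(t,\cdot)^{-1}$ has constant $L^p$ norm and
that $q(t)\in L^p$. Equation \eqref{transport} follows from
\eqref{chain}.

For existence, it remains to show that $u\in C([0,T];\mathrm{Lip})$.
Here we may assume $p<\infty$. The curve $\xi(t)$ is weakly continuous in
$L^p$ by \eqref{chain} and has constant norm, so it is strongly
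continuous. It is thus enough to bound the linear map
$\zeta\mapsto K_\alpha*(h\zeta)$ from axisymmetric functions in $L^p(B)$
to $W^{1,\infty}$. The bound in $L^\infty$ follows from \eqref{super}.
For the gradient, take $0<\sigma<1-\frac1p$. Then
\begin{align*}
|\nabla K_\alpha*(h\zeta)(x)|
&\le C\int_B\frac{|\zeta(z)|}{|x_3-z_3|^{\sigma}}\cdot
\frac{r(z)}{|x-z|^{1-\sigma}}\,dz\\
&\le C\int_B\frac{|\zeta(z)|}{|x_3-z_3|^{\sigma}}\,dz
\le C\|\zeta\|_{L^p}.
\end{align*}
The first step uses \eqref{G} and $|x-z|\ge|x_3-z_3|$. In the second,
the first factor is axisymmetric, so the other may be replaced by its
average over rotations, which is at most $r(z)^\sigma/\sigma$ by
\eqref{circle}. The last step is H\"older's inequality.

For uniqueness, let $(\tilde u,h\tilde\xi)$ be any solution, with flow
$\tilde y$. We show that $\tilde y$ solves \eqref{ODE}. The map
$\Phi(t,x)=(t,\tilde y(t,x))$ preserves measure, and it is locally
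bi-Lipschitz since $\tilde u$ is Lipschitz in $x$. For
$\chi\in C_0^\infty((0,T)\times\R^3)$, the function
$\phi=\chi\circ\Phi^{-1}$ is Lipschitz with compact support. It may be
used in \eqref{transport}, because the derivatives of its mollifications
converge boundedly almost everywhere. Since
$(\partial_t\phi+\tilde u\cdot\nabla\phi)\circ\Phi=\partial_t\chi$ a.e.,
we find that $\tilde\xi\circ\Phi$ is a function $\zeta\in L^1_{loc}$ of
$x$ alone. That is,
\[
\curl A\tilde u(t)=h\tilde\xi(t)=h\;\tilde y(t,\cdot)_\#\zeta
\qquad\text{for a.e. }t .
\]
Letting $t\to0$ in the sense of distributions gives $\zeta=\xi_0$. Now
\eqref{super} shows that
$\tilde u(t,x)=\int k(x,\tilde y(t,z))\,\xi_0(z)\,dz$ for a.e.\ $t$, and
by continuity for all $t$. Thus $\tilde u$ is bounded,
$\tilde y-\mathrm{id}\in C([0,T];C_B)$, and $\tilde y$ solves
\eqref{ODE}. Therefore $\tilde y=y$ and $\tilde u=u$.
\end{proof}

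\begin{proof}[Proof of Theorem \ref{thm2}]
We use the same bounded field $u$. By \eqref{uq} and \eqref{G},
\[
|\nabla u|\le C\,|x|^{-1}*|q|,\qquad |D^2u|\le C\,|x|^{-2}*|q| .
\]
The total mass of $|q(t)|=r|\xi(t)|$ is bounded on $[0,T]$. Also
$|x|^{-1}\in L^a+L^\infty$ for $a<3$, and $|x|^{-2}\in L^b+L^\infty$ for
$b<\frac32$. Young's inequality gives the stated regularity, and hence
condition (1) of Definition \ref{def2}.

To prove \eqref{weak}, fix a divergence free test field $\varphi$ and
put $\psi=K_\alpha*A\varphi$. This field is smooth and
$\curl\psi=\varphi$. Parametrize the moving ring through $y(t,z)$ by
$\gamma=R_\theta y(t,z)$, so that $\partial_t\gamma=u(t,\gamma)$ and
$\partial_\theta\gamma=h(\gamma)$. Since $\nabla G$ is odd and $\xi(t)$
is axisymmetric, Fubini's theorem gives
\begin{equation}\label{dual}
\int u\cdot A\varphi\,dx=\int\psi\cdot dq
=\frac1{2\pi}\int\!\!\int_{-\pi}^{\pi}
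\psi(t,\gamma)\cdot\partial_\theta\gamma\,d\theta\,d\xi_0(z).
\end{equation}
The same holds with $\partial_t\varphi,\partial_t\psi$ in place of
$\varphi,\psi$. As in the proof of Kelvin's circulation theorem, the
chain rule gives
\[
\partial_t\big[\psi(t,\gamma)\cdot\partial_\theta\gamma\big]
-\partial_\theta\big[\psi(t,\gamma)\cdot\partial_t\gamma\big]
=(\partial_t\psi+\curl\psi\times u)(t,\gamma)\cdot\partial_\theta\gamma .
\]
No derivative of $u$ enters here. The second term on the left integrates
to zero in $\theta$, so differentiating \eqref{dual} yields
\begin{equation}\label{kelvin}
\frac d{dt}\int u\cdot A\varphi\,dx
=\int u\cdot A\partial_t\varphi\,dx+\int(\varphi\times u)\cdot dq .
\end{equation}

We claim that, at each fixed time,
\begin{equation}\label{parts}
\int(\varphi\times u)\cdot dq=\int\big[(u\cdot\nabla)\varphi\cdot Au
+\alpha^2(\nabla\varphi:D^2)u\cdot u\big]\,dx .
\end{equation}
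For a smooth divergence free $u$ with $q=\curl Au$, this follows from
$\curl(\varphi\times u)=(u\cdot\nabla)\varphi-(\varphi\cdot\nabla)u$ and
\begin{align*}
-\int(\varphi\cdot\nabla)u\cdot Au\,dx
&=-\alpha^2\sum_{i,j}\int\partial_i\varphi_j\,
\partial_ju\cdot\partial_iu\,dx\\
&=\alpha^2\int(\nabla\varphi:D^2)u\cdot u\,dx,
\end{align*}
where both steps are integrations by parts using $\dv\varphi=0$. Apply
this to the mollifications $u^\epsilon$ of our $u$. They converge to $u$
uniformly and in $W^{2,1}_{loc}$, while $\curl Au^\epsilon=q^\epsilon$
converges to $q$ weakly-$*$ as measures, with bounded mass. This proves
\eqref{parts}. Inserting it into \eqref{kelvin} and integrating over
$[0,T]$ gives \eqref{weak}.
\end{proof}

\begin{rem}
For measure data, the questions of uniform continuity in time, Lipschitz
continuity in space, and uniqueness were left open in \cite{JNTX}. For
the solution above, uniform continuity is contained in \eqref{LL}.
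Lipschitz continuity can fail: if $\xi_0$ is the uniform measure on one
ring, then $\curl u_0=\frac{e^{-|x|/\alpha}}{4\pi\alpha^2|x|}*q_0$ is
unbounded near that ring. Uniqueness holds among Lagrangian solutions,
that is, fields $u=K_\alpha*(h\xi)$ for which $\xi(t)$ is axisymmetric
and is the push-forward of $\xi_0$ by a continuous flow of $u$. Indeed,
by \eqref{super} every such flow solves \eqref{ODE}. We do not claim
uniqueness in the whole class of Definition \ref{def2}.
\end{rem}

\end{document}
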